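\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\title[A short proof of sharp arithmetic delocalization]
{A short proof of sharp arithmetic delocalization for potentials of
semi-bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

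\begin{document}
\begin{abstract}
We give a short proof of a theorem of Jitomirskaya and Kachkovskiy: for
almost every phase, a quasiperiodic Schr\"odinger operator with a
log-integrable potential of semi-bounded variation has no eigenvalues in
the region $L(E)<\beta(\alpha)$. The proof rests on a form of the sharp
Gordon lemma in which only the transfer matrices starting at the origin
have to be estimated. The subadditive ergodic theorem supplies these
estimates, so no bound uniform in the phase is needed.
\end{abstract}
\maketitle

\section{Introduction and the main result}

Gordon's argument \cite{Gor} rules out decaying solutions of a
one-dimensional Schr\"odinger equation whose potential nearly repeats
itself on three long consecutive blocks. Starting with \cite{AS}, it has
been a standard source of singular continuous spectrum for the operators
\begin{equation}\label{eq_h}
(H(x)\psi)(n)=\psi(n+1)+\psi(n-1)+f(x+n\alpha)\psi(n)
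\end{equation}
on $\ell^2(\Z)$. Throughout, $\alpha$ is irrational, and
$f\colon\R\to[-\infty,+\infty)$ is measurable and $1$-periodic, with
\begin{equation}\label{eq_log}
\int_0^1\log(1+|f(x)|)\,dx<+\infty.
\end{equation}
We discard the null set of phases whose orbit meets $\{f=-\infty\}$. For
the other phases, $H(x)$ is self-adjoint on its maximal domain.

The argument compares the growth of solutions with the accuracy of the
repetitions. The growth is measured by the Lyapunov exponent
\[
L(E):=\lim_{n\to\infty}\frac1n\int_0^1\log\|S_n^E(x)\|\,dx\in[0,+\infty),
\]
where
\[
S^E(x):=\begin{pmatrix}E-f(x)&-1\\1&0\end{pmatrix},\qquad
S^E_n(x):=S^E(x+(n-1)\alpha)\cdots S^E(x).
\]
The accuracy is measured by
\[
\beta(\alpha):=\limsup_{k\to\infty}\frac{\log q_{k+1}}{q_k}\in[0,+\infty],
\]
where $q_k$ are the continued fraction denominators of $\alpha$.

For Lipschitz $f$, the classical argument excludes eigenvalues with
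$2L(E)<\beta(\alpha)$, and its refinement by Avila, You, and Zhou
\cite{AYZ} excludes those with $L(E)<\beta(\alpha)$. This threshold is
optimal. For almost every phase, the spectrum in the region
$L(E)>\beta(\alpha)$ is pure point for the almost Mathieu operator
\cite{AYZ,JL2}, the Maryland model \cite{JL}, and large classes of
monotone potentials \cite{JK2,JLS}. Jitomirskaya and Kachkovskiy \cite{JK}
reached the same threshold for a class of $f$ that may be both
discontinuous and unbounded.

Let $\var g$ denote the total variation of a $1$-periodic function $g$ on
the closed interval $[0,1]$. We call $f$ a function of \emph{semi-bounded
variation} if there are a constant $\cV$ and $1$-periodic functions
$[f]_B\colon\R\to\R$, $B\ge1$, such that\footnote{In \cite{JK}, the value
of $[f]_B$ on $\{|f|>B\}$ is prescribed: it is $B$ in Section 1, and
$\pm B$ according to the sign of $f$ in part of Section 4.2. These values
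play no role below, and \eqref{eq_semi} covers both conventions.}
\begin{equation}\label{eq_semi}
[f]_B=f\ \text{ on }\{|f|\le B\},\qquad \var[f]_B\le \cV B.
\end{equation}
The purpose of this note is to give a simpler proof of the following
result, \cite[Theorem 1.1]{JK}.

\begin{theorem}\label{main}
Let $f$ satisfy \eqref{eq_log} and \eqref{eq_semi}. For almost every
$x\in[0,1)$, the operator $H(x)$ has no eigenvalues in
$\{E\in\R\colon L(E)<\beta(\alpha)\}$, and its spectral measures are purely
singular continuous on
\[
\{E\in\R\colon 0<L(E)<\beta(\alpha)\}.
\]
\end{theorem}

The choices $[f]_B=\max\{-B,\min\{f,B\}\}$ and $[f]_B=f$ give the two main
special cases.

\begin{cor}
Theorem~$\ref{main}$ applies to every $f$ that is monotone on $[0,1)$ and
satisfies \eqref{eq_log}, and to every $f$ of bounded variation.
\end{cor}

The Gordon criterion used in \cite{JK} requires sharp bounds on transfer
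matrices over intervals far from the origin, and most of that paper is
spent on them. They are derived from a uniform upper bound for cocycles of
bounded variation, discrepancy estimates, and a factorization that splits
off the unbounded part of the cocycle. More recently, Liu \cite{Liu} found
a short Wronskian proof of the sharp Gordon lemma. It assumes growth bounds
uniform in the starting point and repetitions uniform on all of $\Z$. The
first assumption fails for unbounded potentials and the second fails when
$f$ has a jump, so that result does not give Theorem~\ref{main}.

Our observation is that intervals far from the origin can be avoided. If
both blocks $[0,q)$ and $[q,2q)$ are compared with $[-q,0)$, then every
error term can be written using only transfer matrices that begin or end at
$0$, with no loss in the exponent (Proposition~\ref{prop_gordon}). The
bound needed for these matrices is the classical one of Craig and Simon
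\cite{CS}. It requires no regularity of $f$, and we prove it in a few lines
(Lemma~\ref{lemma_upper}). The variation of $f$ is then used only once, to
estimate an integral (Lemma~\ref{lemma_rep}). We use no result of
\cite{JK}. In particular, the uniform upper bound of that paper, which is
of independent interest, is neither needed nor reproved.

\section{Preliminaries: two classical facts and a Gordon-type criterion}

Given a potential $V\colon\Z\to\R$ and an energy $E\in\R$, define $A_n$ and
$M_n$ for all $n\in\Z$ by
\begin{equation}\label{eq_m}
A_n:=\begin{pmatrix}E-V(n)&-1\\1&0\end{pmatrix},\qquad
M_0=I,\qquad M_{n+1}=A_nM_n.
\end{equation}
Every solution of
\begin{equation}\label{eq_eigen}
\psi(n+1)+\psi(n-1)+V(n)\psi(n)=E\psi(n)
\end{equation}
satisfies $(\psi(n),\psi(n-1))^T=M_n(\psi(0),\psi(-1))^T$. We will use that,
for $T\in\mathrm{SL}(2,\R)$,
\begin{equation}\label{eq_sl2}
\|T^{-1}\|=\|T\|\ge 1,\qquad T+T^{-1}=(\tr T)I.
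\end{equation}
For the potential $V_x(n):=f(x+n\alpha)$ we write $M_n(x,E)$. In this case,
\begin{equation}\label{eq_ms}
\|M_n(x,E)\|=\|S_n^E(x)\|,\qquad \|M_{-n}(x,E)\|=\|S_n^E(x-n\alpha)\|,
\qquad n\ge1.
\end{equation}

\subsection{The theorems of Kingman and Ishii--Pastur}
The first fact is the subadditive ergodic theorem \cite{Kingman}, applied
to the rotations by $\alpha$ and by $-\alpha$.

\begin{prop}\label{prop_kingman}
Let $g_n\ge0$, $n\ge1$, be $1$-periodic and integrable on $[0,1)$, with
$g_{n+m}(x)\le g_n(x)+g_m(x+n\alpha)$. Then, for almost every $x$,
\[
\lim_{n\to\infty}\frac{g_n(x)}{n}
=\lim_{n\to\infty}\frac{g_n(x-n\alpha)}{n}
=\inf_{m\ge1}\frac1m\int_0^1g_m(y)\,dy.
\]
\end{prop}

The second fact \cite{Ishii,Pastur}, which is also implicit in \cite{JK},
reduces Theorem~\ref{main} to the absence of eigenvalues.

\begin{prop}\label{prop_ip}
Assume \eqref{eq_log}. For almost every $x$, the spectral measures of
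$H(x)$ have no absolutely continuous part on $\{E\colon L(E)>0\}$.
\end{prop}

Since this is often stated for bounded $f$, we recall the usual proof. By
the theorems of Birkhoff, Kingman, and Fubini, for almost every $x$ and
Lebesgue almost every $E$ we have $\log\|A_n\|=o(|n|)$ and
$|n|^{-1}\log\|M_n\|\to L(E)$ as $n\to\pm\infty$. If also $L(E)>0$, the
Oseledets--Ruelle theorem \cite{Ruelle} says that, at each end of $\Z$,
every nonzero solution either grows or decays exponentially. A nonzero
polynomially bounded solution is then an eigenfunction, which can happen
for only countably many $E$. Thus the energies in $\{L>0\}$ that admit such
a solution form a Lebesgue null set. For any real potential, the spectral
measures are carried by the energies admitting such a solution \cite{Ber},
and the claim follows.

\subsection{A Gordon theorem with one base point}
We measure the repetition error on three blocks of length $q$ by
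\[
\Delta_q(V):=\sum_{n=-q}^{q-1}|V(n+q)-V(n)|.
\]

\begin{prop}\label{prop_gordon}
Let $V\colon\Z\to\R$ and $E\in\R$. Suppose that, for some $C,\lambda>0$,
\begin{equation}\label{eq_hyp}
\|M_n\|\le Ce^{\lambda|n|}\quad\text{for all }n\in\Z,
\qquad\text{and}\qquad
\liminf_{q\to+\infty}e^{\lambda q}\Delta_q(V)=0.
\end{equation}
Then no nonzero solution of \eqref{eq_eigen} tends to zero as
$|n|\to\infty$.
\end{prop}

\begin{proof}
Suppose that $v\ne0$ and $M_nv\to0$ as $|n|\to\infty$. Let $X:=M_q$ and
$Y:=M_{-q}^{-1}$ be the transfer matrices across $[0,q)$ and $[-q,0)$. For
every $p\in\Z$,
\begin{equation}\label{eq_identity}
M_p-YM_{p-q}=\sum_{n=-q}^{-1}M_{n+1}^{-1}(A_{n+p}-A_n)M_{n+p},
\end{equation}
because, by \eqref{eq_m}, the $n$-th term equals
$M_{n+1}^{-1}M_{n+1+p}-M_n^{-1}M_{n+p}$. For both $p=q$ and $p=2q$, the
triangle inequality gives
\[
\sum_{n=-q}^{-1}\|A_{n+p}-A_n\|=\sum_{n=-q}^{-1}|V(n+p)-V(n)|\le\Delta_q(V).
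\]
Take $p=q$ in \eqref{eq_identity}. Since $|n+1|+|n+q|=q-1$ in every term,
\[
\|X-Y\|\le C^2e^{\lambda q}\Delta_q(V).
\]
Next, take $p=2q$ and apply \eqref{eq_identity} to $v$:
\[
\|M_{2q}v-YXv\|\le Ce^{\lambda q}\Delta_q(V)\sup_{n\in\Z}\|M_nv\|.
\]
Let $q\to\infty$ along a sequence on which $e^{\lambda q}\Delta_q(V)\to0$.
The vectors $Xv$, $Y^{-1}v$, and $M_{2q}v$ tend to zero by assumption. The
two estimates give $X-Y\to0$ and $YXv\to0$, and hence also $Yv\to0$ and
$X^2v\to0$. By \eqref{eq_sl2},
\[
(\tr Y)v=Yv+Y^{-1}v\to0.
\]
Thus $\tr Y\to0$, and so $\tr X\to0$. Using \eqref{eq_sl2} again, we get
\[
v=(\tr X)Xv-X^2v\to0,
\]
which is a contradiction.
\end{proof}

\begin{remark}
The concluding Cayley--Hamilton step is Gordon's, in the form used in
\cite{AYZ} and \cite[Proposition 2.2]{JK}. Identity \eqref{eq_identity} is
variation of constants, and is a matrix form of the Wronskian identity used
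in \cite{Liu}. What we add is the choice of comparisons, which makes the
growth assumption in \eqref{eq_hyp} sufficient.
\end{remark}

\section{An almost sure upper bound for all energies}

We now verify the first condition in \eqref{eq_hyp}. The exceptional set of
phases must not depend on $E$, so we apply Kingman's theorem to a whole
interval of energies at once.

\begin{lemma}\label{lemma_upper}
Assume \eqref{eq_log}. Almost every $x$ has the following property: for all
$E\in\R$ and all $\lambda>L(E)$,
\[
\sup_{n\in\Z}e^{-\lambda|n|}\|M_n(x,E)\|<+\infty.
\]
\end{lemma}

\begin{remark}
Craig and Simon \cite{CS} proved this for bounded potentials, using
subharmonicity. The proof below is a standard semicontinuity argument
(compare \cite{Furman}), and we claim no novelty for it.
\end{remark}

\begin{proof}[Proof of Lemma~$\ref{lemma_upper}$]
For a bounded open interval $J$ with rational endpoints, let
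\[
g_n^J(x):=\sup_{E\in J}\log\|S_n^E(x)\|,\qquad
L_J:=\inf_{m\ge1}\frac1m\int_0^1g_m^J(y)\,dy.
\]
The functions $g_n^J$ are measurable, since the supremum can be taken over
rational $E$. They are nonnegative and subadditive, and they are integrable
because $g_1^J\le\log(1+|f|+\sup_{E\in J}|E|)$. There are countably many
$J$. Hence, by Proposition~\ref{prop_kingman} and \eqref{eq_ms}, almost
every $x$ satisfies
\[
\limsup_{|n|\to\infty}\frac{1}{|n|}\log\|M_n(x,E)\|\le L_J
\qquad\text{for all $J$ and all $E\in J$.}
\]
Given $E$ and $\lambda>L(E)$, it remains to find $J\ni E$ with
$L_J<\lambda$. Choose $m$ such that
$\frac1m\int_0^1\log\|S_m^E(y)\|\,dy<\lambda$. Along nested intervals $J$
shrinking to $E$, the functions $g_m^J$ decrease to $\log\|S_m^E\|$ almost
everywhere, by continuity in the energy. By dominated convergence,
$L_J\le\frac1m\int_0^1g_m^J(y)\,dy<\lambda$ for one of these intervals.
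\end{proof}

\section{Repetitions and proof of Theorem \ref{main}}

The second condition in \eqref{eq_hyp} follows by averaging over the phase.

\subsection{An averaged finite difference estimate}
We need the familiar inequality
\begin{equation}\label{eq_translation}
\int_0^1|g(x+t)-g(x)|\,dx\le\dist(t,\Z)\var g
\end{equation}
for $1$-periodic $g$ of bounded variation. By periodicity and symmetry, it
suffices to check it for $0\le t\le1/2$. Let $w$ be a function on $\R$ such
that $w(b)-w(a)$ is the variation of $g$ on $[a,b]$. Then the left hand
side is at most
\[
\int_0^1(w(x+t)-w(x))\,dx=\int_0^t(w(x+1)-w(x))\,dx=t\var g.
\]

\begin{lemma}\label{lemma_rep}
Assume \eqref{eq_log} and \eqref{eq_semi}, and let
$0<\lambda<\beta(\alpha)$. Then, for almost every $x$,
\[
\liminf_{q\to+\infty}e^{\lambda q}\Delta_q(V_x)=0.
\]
\end{lemma}

\begin{proof}
Fix $\ep>0$ with $\lambda+2\ep<\beta(\alpha)$. Since
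$\dist(q_k\alpha,\Z)\le1/q_{k+1}$, the set $Q$ of positive integers $q$
with $\dist(q\alpha,\Z)\le e^{-(\lambda+2\ep)q}$ is infinite. Let $D_q(x)$
be the value of $\Delta_q$ on the truncated potential
$n\mapsto[f]_{e^{\ep q}}(x+n\alpha)$. By \eqref{eq_translation} and
\eqref{eq_semi}, for $q\in Q$,
\begin{equation}\label{eq_mean}
\int_0^1e^{\lambda q}D_q(x)\,dx
\le 2q\,e^{\lambda q}\dist(q\alpha,\Z)\,\cV e^{\ep q}
\le 2\cV q\,e^{-\ep q}.
\end{equation}
This is summable, so $e^{\lambda q}D_q(x)\to0$ along $Q$ for almost every
$x$.

To remove the truncation, note that \eqref{eq_log} gives
\[
\sum_{n\in\Z}\big|\{x\in[0,1)\colon |f(x+n\alpha)|>e^{\ep|n|/2}\}\big|
\le1+\frac4\ep\int_0^1\log(1+|f(x)|)\,dx<+\infty.
\]
By the Borel--Cantelli lemma, for almost every $x$ we have
$|V_x(n)|\le e^{\ep|n|/2}$ for all but finitely many $n$. For such $x$ and
all large $q$, it follows that $\max_{|n|\le2q}|V_x(n)|\le e^{\ep q}$, and
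therefore $\Delta_q(V_x)=D_q(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $x$ in the full measure set on which the conclusions of
Proposition~\ref{prop_ip} and Lemma~\ref{lemma_upper} hold, as well as that
of Lemma~\ref{lemma_rep} for every rational $\lambda\in(0,\beta(\alpha))$.
If $L(E)<\beta(\alpha)$, choose a rational $\lambda$ with
$L(E)<\lambda<\beta(\alpha)$. The two lemmas give \eqref{eq_hyp} for $V_x$,
so $E$ is not an eigenvalue of $H(x)$ by Proposition~\ref{prop_gordon}.
Proposition~\ref{prop_ip} excludes absolutely continuous spectrum on
$\{L>0\}$, which completes the proof. \qed

\begin{remark}
Condition \eqref{eq_semi} was used only in Lemma~\ref{lemma_rep}, and its
variation bound only in \eqref{eq_mean}. Suppose instead that the functions
$[f]_B$ are measurable and satisfy
\[
\int_0^1\big|[f]_B(x+t)-[f]_B(x)\big|\,dx\le \cV B^d\dist(t,\Z)^\gamma,
\qquad B\ge1,\quad t\in\R,
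\]
for some $d\ge0$ and $0<\gamma\le1$. For $0<\lambda<\gamma\beta(\alpha)$,
choose $\ep>0$ with $\lambda+(d+1)\ep<\gamma\beta(\alpha)$, and define $Q$
by $\dist(q\alpha,\Z)^\gamma\le e^{-(\lambda+(d+1)\ep)q}$. The final bound
in \eqref{eq_mean} is unchanged, so Theorem~\ref{main} holds with
$\gamma\beta(\alpha)$ in place of $\beta(\alpha)$. For H\"older continuous
$f$ this threshold is known, see for example \cite{Liu}. Gordon conditions
in integral form appear, for differential operators, in \cite{DS}.
\end{remark}

\end{document}
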